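\documentclass[twoside,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cell}{\lhd}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\bt}{bot}
\DeclareMathOperator{\Up}{Up}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\bl}{bl}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\im}{Im}

\title{The magical formula for the diagonal of a polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all the polytopes whose cellular diagonal obeys the magical formula, which Masuda--Thomas--Tonks--Vallette proved for the Loday associahedra. The answer is a parity condition on the oriented face lattice. For simple polytopes, it amounts to excluding one explicit configuration. We deduce that the formula holds for the cyclohedra and that, from dimension $5$ on, it holds for no graph associahedra other than associahedra and cyclohedra. We also disprove a conjecture of Arkhipov--Poliakova on short polytopes.
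\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The purpose of this paper is threefold: to characterize the polytopes whose diagonal is given by the magical formula (Theorems~\ref{thm:general} and~\ref{thm:top}), to reduce this characterization to one forbidden configuration for simple polytopes (Theorem~\ref{thm:simple}), and to apply it to the nestohedra (Theorem~\ref{thm:nesto}), where it yields the formula for the cyclohedra.

\bigskip

A vector in general position orders the vertices of a polytope $P$ and selects a cellular approximation $\triangle:P\to P\times P$ of its diagonal. This construction comes from the fiber polytopes of Billera--Sturmfels \cite{BS92} and is dual to the displacement rule of Fulton--Sturmfels \cite{FS97}. Masuda--Thomas--Tonks--Vallette \cite{MTTV21} used it to endow the Loday associahedra with an operad structure and a compatible diagonal. They proved that its maximal cells are the products $F\times G$ of faces of complementary dimensions such that $\tp F\leq\bt G$ in the Tamari order. This \emph{magical formula} lifts to polytopes the algebraic diagonal of \cite{SU04,MS06}. For the associahedra, the same inequality describes the cells of every dimension, which is the form used for enumeration in \cite{BCP23}.

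\bigskip

Laplante-Anfossi \cite{LA22} then described the diagonal of an arbitrary polytope in terms of its normal fan. He showed that the inequality $\tp F\leq \bt G$ is always necessary, but not always sufficient. The formula is known to hold for simplices, cubes, freehedra and associahedra, and to fail for permutahedra, multiplihedra and operahedra; see the introduction of \cite{DLPS23}. Arkhipov--Poliakova \cite{AP22} asked for the combinatorial reason why such formulas work. They proposed a conjectural explanation through a condition called \emph{shortness}, which the associahedra do not satisfy. To our knowledge, no necessary and sufficient combinatorial condition was available, and the formula was not known for the cyclohedra.

\bigskip

We give such a condition, with no hypothesis on the polytope, for both forms of the formula. The main step is to show that a minimal failure always occurs between the bottom and the top of a single face. It is then detected by a count modulo $2$. For a simple polytope, the formula holds in all dimensions if and only if there is no face of an explicit kind, called an \emph{obstruction}. It holds for the maximal cells of all the faces if and only if it holds on the faces of dimension at most $4$. The bound $4$ is optimal, and no such bound exists for the first statement.

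\bigskip

For nestohedra, it is enough to inspect the faces of dimension $3$, and for graph associahedra this becomes a condition on the graph. Paths satisfy it, which gives a new proof of \cite[Theorem~2]{MTTV21}. Cycles satisfy it too. Our criterion also extends the operad structure of \cite[Theorem~1]{MTTV21} to all well-oriented realizations of the associahedra. Finally, we show that short simple polytopes satisfy the formula, whereas a short pyramid does not. The latter contradicts the main conjecture of \cite{AP22}.

\bigskip

The proof in \cite{MTTV21} relies on the leaves of binary trees and on the special edge directions of the Loday realizations. Ours uses only concavity and Euler's relation. We borrow from that proof the faces $F_t$ and $G_t$, and the idea of examining the cells adjacent to a given one. The retraction in Lemma~\ref{lem:concave} is the usual one of piecewise linear Morse theory \cite{BB97}.

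\subsection*{Layout}
Section~\ref{sec:magical} defines the two forms of the formula and proves a concavity lemma. Section~\ref{sec:general} treats arbitrary polytopes. Section~\ref{sec:simple} treats simple polytopes and discusses shortness. Section~\ref{sec:nesto} deals with nestohedra and cyclohedra.

\subsection*{Conventions}
We follow \cite{Z95} for polytopes, except that faces are always nonempty. The smallest face containing two faces $F$ and $G$ is denoted by $F\vee G$. The dimension of a pair $(F,G)$ is $\dim F+\dim G$, and pairs are ordered by componentwise inclusion. Chain complexes have coefficients in $\mathbb{F}_2$. The numbering of results from \cite{MTTV21} refers to its arXiv version.

\section{Magical polytopes}\label{sec:magical}

\subsection{The diagonal of a positively oriented polytope}

Let $P$ be a polytope of dimension $d$. A vector $\vec v$ \emph{positively orients} $P$ if it is perpendicular to no edge of $P\cap(2z-P)$, for any $z\in P$. This holds outside finitely many hyperplanes, and we assume it throughout. The edges of $P$ are directed by $\vec v$, and we write $s\leq t$ when there is a directed path from $s$ to $t$. Every face $F$ has a least vertex $\bt F$ and a greatest vertex $\tp F$. A face also has its own order, defined by the paths that it contains. We say so explicitly whenever we use it.

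For $z\in P$, let $\triangle(z)=(x,y)$ be the unique point of $P\times P$ which maximizes $\ang{\vec v,y}$ subject to $x+y=2z$. We use the following facts from \cite[Section~2]{MTTV21}. The image of $\triangle$ is a union of faces of $P\times P$, which we call the \emph{cells} of $P$. The map $(x,y)\mapsto (x+y)/2$ identifies them with the cells of a polytopal subdivision of $P$. The diagonal of a face of $P$ is the restriction of $\triangle$.

We write $F\cell G$ when $F\times G$ is a cell. This relation passes to subfaces, and it is the same in $P$ and in any face containing $F\vee G$. Replacing $\vec v$ by $-\vec v$ reverses the order and exchanges the two factors. We refer to this as \emph{symmetry}.

\begin{lemma}\label{lem:basic}
Let $F$ and $G$ be faces of $P$.
\begin{enumerate}
\item If $F\cell G$, then $\tp F\leq\bt G$.
\item We have $F\cell\tp F$.
\item If $F\cell G$, then the number of cells containing $F\times G$, itself included, is odd if and only if $F\vee G=P$.
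\end{enumerate}
\end{lemma}

Point~(1) is due to Laplante-Anfossi \cite[Section~1]{LA22}.

\begin{proof}
By linear programming duality, $F\cell G$ if and only if there is a vector $\theta$ such that $\theta$ is maximized on $F$ and $\theta+\vec v$ is maximized on $G$, possibly along with other points of $P$.
\begin{enumerate}
\item Let $E_\lambda$ be the face maximizing $\theta+\lambda\vec v$. For small $\varepsilon>0$, we have $E_{\lambda-\varepsilon}=\bt E_\lambda$ and $E_{\lambda+\varepsilon}=\tp E_\lambda$. Hence $\tp F\leq\tp E_0\leq\bt E_1\leq\bt G$.
\item Take for $\theta$ a large vector which is maximized exactly on $F$.
\item The cell $(F+G)/2$ lies in $\partial P$ if and only if $F\vee G\neq P$. Its link in the subdivision is a ball in this case, and a possibly empty sphere otherwise. A ball has an odd number of cells and a sphere has an even number of cells. \qedhere
\end{enumerate}
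\end{proof}

\subsection{The two forms of the formula}

A pair $(F,G)$ is \emph{comparable} if $\tp F\leq\bt G$. It is \emph{matching} if moreover its dimension is $d$. Within a face $R$, these words refer to the order and the dimension of $R$.

\begin{definition}[Magical polytope]\leavevmode
\begin{enumerate}
\item The polytope $P$ is \emph{magical} if every comparable pair is a cell, that is, if
\[\im\triangle=\bigcup_{\tp F\leq\bt G}F\times G\ .\]
\item It is \emph{magical in top degree} if, for every face $R$, the maximal cells of $R$ are exactly the matching pairs of $R$.
\end{enumerate}
\end{definition}

The second notion is the formula of \cite[Theorem~2]{MTTV21}, required on every face. It says that $\triangle$ sends the cellular chain $R$ to the signed sum of the matching pairs of $R$.

\begin{lemma}\label{lem:faces}
Let $R$ be a face of a magical polytope $P$. Then $R$ is magical and its order is the restriction of that of $P$. In particular, $P$ is magical in top degree.
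\end{lemma}

\begin{proof}
A pair of faces of $R$ which is comparable in $P$ is a cell of $P$, hence a cell of $R$, hence comparable in $R$. This proves the first two claims. The last one follows since the maximal cells of $R$ are its cells of dimension $\dim R$.
\end{proof}

\subsection{A concavity lemma}

For a vertex $u$ and a face $F$, we set
\[\Up(u)=\{G\mid \bt G=u\}\qquad\text{and}\qquad \Up_F(u)=\{G\in\Up(u)\mid F\cell G\}\ .\]

\begin{lemma}\label{lem:concave}
Suppose that $u\neq\tp P$, that $F\cell u$, and that every cell containing $F\times u$ has first factor $F$.
\begin{enumerate}
\item The set $\Up_F(u)$ has even cardinality.
\item If $\Up_F(u)\neq\Up(u)$, then there exists $G\in\Up(u)\setminus\Up_F(u)$ which is strictly contained in an odd number of members of $\Up(u)$, all of dimension $\dim G+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with a general fact. Consider a fan of pointed cones with convex support, and a concave function $\psi$ on this support which is linear on each cone, nonzero on each ray, and positive somewhere. Then the cones on which $\psi\geq0$, including $\{0\}$, span an acyclic chain complex. Indeed, the set $\{\psi>0\}$ is a convex cone avoiding $0$, so its trace on the unit sphere is contractible. This trace deformation retracts onto the union of the spherical cells on which $\psi$ is positive. To see this, treat the cells on which $\psi$ changes sign by decreasing dimension, and push each of them radially away from an interior zero of $\psi$.

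Applied to the tangent cone of $P$ at $u$ and to $\psi=\ang{\vec v,-}$, this shows that $\Up(u)$ spans an acyclic complex. Its differential sends a face to the sum of its facets containing $u$.

Next, let $\psi(z)=\ang{\vec v,y}$, where $\triangle(z)=(x,y)$. This function is concave on $P$, by the definition of $\triangle$. Let $z_0$ be a point in the relative interior of $(F+u)/2$. The cells containing $z_0$ are the $(F+E)/2$ with $u\in E$ and $F\cell E$. Their tangent cones at $z_0$, taken modulo the directions of $F$, form a fan with convex support, whose cones are isomorphic to the tangent cones of these faces $E$ at $u$. The function $\psi-\psi(z_0)$ descends to a concave function on this fan, given on each cone by a positive multiple of $\ang{\vec v,-}$. It is positive somewhere: otherwise $z_0$ would be a local, hence global, maximum of $\psi$, whereas $\psi(z_0)=\ang{\vec v,u}<\psi(\tp P)$. So $\Up_F(u)$ spans an acyclic subcomplex, and Point~(1) follows.

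The quotient complex, with basis $\Up(u)\setminus\Up_F(u)$, is therefore acyclic. Let $\delta$ be its top degree. The sum of its basis elements of degree $\delta$ is not a boundary, so it is not a cycle. Let $G$ appear in its differential. Every member of $\Up(u)$ strictly containing $G$ lies outside $\Up_F(u)$, hence has dimension $\delta$, and the number of such members is odd.
\end{proof}

\section{The criterion for arbitrary polytopes}\label{sec:general}

\begin{definition}[Facial pair]
A pair $(F,G)$ is \emph{facial} if there is a face $Q$ such that $\tp F=\bt Q$ and $\bt G=\tp Q$.
\end{definition}

Here $Q$ may be a vertex. Since $Q=\bt Q\vee\tp Q$ is contained in $F\vee G$, a facial pair is comparable in $F\vee G$.

\begin{theorem}\label{thm:general}
For a positively oriented polytope $P$, the following conditions are equivalent.
\begin{enumerate}
\item The polytope $P$ is magical.
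\item Every facial pair is a cell.
\item Every facial pair $(F,G)$ is contained in an odd number of comparable pairs of the polytope $F\vee G$.
\end{enumerate}
\end{theorem}

Condition~(1) implies Condition~(2) trivially, and it implies Condition~(3) by Lemma~\ref{lem:faces} and Lemma~\ref{lem:basic}(3). We prove the converses in two steps.

\subsection{First step: critical intervals}

An interval $[s,u]$ of the vertex poset is \emph{good} if $F\cell G$ whenever $\tp F=s$ and $\bt G=u$. It is \emph{critical} if it is not good but all its proper subintervals are. Any interval which is not good contains a critical one. A \emph{missing pair} of a critical interval $[s,u]$ is a pair $(F,G)$ with $\tp F=s$ and $\bt G=u$ which is not a cell.

\begin{lemma}\label{lem:critical}
Let $[s,u]$ be a critical interval.
\begin{enumerate}
\item If $(F,G)$ is missing, then no face containing $F$ has its top in $(s,u]$, and no face containing $G$ has its bottom in $[s,u)$.
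\item We have $F\cell u$ for every face $F$ with top $s$.
\item There is a missing pair $(F,G)$ such that $F$ is maximal among the faces with top $s$, and $F$, $u$, $G$ are as in Lemma~\ref{lem:concave}(2). The comparable pairs containing it are the pairs $(F,G')$ with $G\subset G'\in\Up(u)$, and their number is even.
\item There is a face $R$ in which $[s,u]$ is critical and such that every missing pair $(F,G)$ of $R$ satisfies $F\vee G=R$.
\end{enumerate}
\end{lemma}

\begin{proof}\leavevmode
\begin{enumerate}
\item If $F'\supset F$ has its top in $(s,u]$, then $[\tp F',u]$ is good. So $F'\cell G$, and thus $F\cell G$, a contradiction. The other claim is symmetric.
\item For $s=u$, this is Lemma~\ref{lem:basic}(2). Otherwise, let $e$ be the last edge of a directed path from $s$ to $u$. The interval $[s,\bt e]$ is good, so $F\cell e$, and thus $F\cell u$.
\item Take any missing pair, and enlarge its first factor to a maximal face $F$ with top $s$. The pair remains missing. By Point~(2), its second factor is not $u$, so $u\neq\tp P$. If a cell $F'\times E$ contains $F\times u$, then $s\leq\tp F'\leq\bt E\leq u$. Point~(1) gives $\tp F'=s$, so $F'=F$. Hence Lemma~\ref{lem:concave}(2) applies and provides $G$. The last claim follows from Point~(1).
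\item Let $R$ have minimal dimension among the faces $F\vee G$ with $(F,G)$ missing. For $s\leq s'\leq u'\leq u$, we have $s'\cell u'$, by goodness or by Point~(2). By Lemma~\ref{lem:basic}(1), the orders of $R$ and $P$ thus agree on $R\cap[s,u]$. So $[s,u]$ is critical in $R$, and the minimality of $R$ concludes. \qedhere
\end{enumerate}
\end{proof}

\begin{lemma}\label{lem:odd}
Let $(F,G)$ be as in Lemma~\ref{lem:critical}(3), and let $K$ be a face with top in $(s,u]$. Then the number of faces $G'\in\Up(u)$ with $G\subset G'\subset K\vee G$ is odd. In particular, $K\vee G\neq P$.
\end{lemma}

\begin{proof}
We have $K\cell G$, since $[\tp K,u]$ is good. So the number of cells of $K\vee G$ containing $K\times G$ is odd. A pair $(K',G')$ containing $(K,G)$ is a cell if and only if $\tp K'\leq u$ and $\bt G'=u$. Indeed, these conditions are necessary by Lemmas~\ref{lem:basic}(1) and~\ref{lem:critical}(1), and they are sufficient by goodness. The odd number above is therefore a product, and the number in the statement is one of its factors. The last claim follows since $G$ lies in an even number of members of $\Up(u)$.
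\end{proof}

\subsection{Second step: critical intervals come from faces}

\begin{proposition}\label{prop:facial}
If $[s,u]$ is critical, then $s=\bt(s\vee u)$ and $u=\tp(s\vee u)$.
\end{proposition}

\begin{proof}
We may assume that $s<u$. By Lemma~\ref{lem:critical}(4), we may also assume that every missing pair spans $P$. By symmetry, it is enough to find a face with bottom $s$ which contains $u$.

Let $(F,G)$ be as in Lemma~\ref{lem:critical}(3), and let $P'=F\vee u$. By Lemma~\ref{lem:basic}(3), the number of cells of $P'$ containing $F\times u$ is odd. These cells are of the form $F\times E$, and we sort them according to the vertex $r=\bt E\in[s,u]$.

Consider first $r=u$. We have $u\neq\tp P'$ by Lemma~\ref{lem:critical}(1). So Lemma~\ref{lem:concave}(1), applied in $P'$, shows that the number of these cells is even.

Consider next $s<r<u$. Since $[s,r]$ is good, we are counting all the faces $E$ of $P'$ which have bottom $r$ and contain $u$. Suppose that there is one, so that $E_0=r\vee u$ is the smallest of them. Let $K$ be maximal among the faces of $P'$ with top $r$. Since $[r,r]$ is good, the cells of $P'$ containing $K\times E_0$ are exactly the products $K\times E$, where $E$ runs over the faces being counted. If their number were odd, then Lemma~\ref{lem:basic}(3) would give $K\vee u=K\vee E_0=P'$. The face $K\vee G$ would then contain $F\vee G=P$, which contradicts Lemma~\ref{lem:odd}. So their number is even.

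The total being odd, some cell has $r=s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Suppose that $P$ is not magical. Choose a critical interval, a face $R$ as in Lemma~\ref{lem:critical}(4), and a missing pair $(F,G)$ of $R$ as in Lemma~\ref{lem:critical}(3). This pair is facial by Proposition~\ref{prop:facial}. It is not a cell, and it lies in an even number of comparable pairs of $F\vee G=R$. So Conditions~(2) and~(3) both fail.
\end{proof}

\subsection{The formula in top degree}

\begin{theorem}\label{thm:top}
A positively oriented polytope is magical in top degree if and only if each of its faces $R$ satisfies the following two conditions.
\begin{enumerate}
\item[(a)] Every comparable pair of $R$ has dimension at most $\dim R$.
\item[(b)] Every facial pair $(F,G)$ of dimension $\dim R-1$ with $F\vee G=R$ lies in an even number of matching pairs of $R$.
\end{enumerate}
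\end{theorem}

\begin{proof}
Suppose that the polytope is magical in top degree. If (a) failed, there would be a comparable pair of dimension $\dim R+1$. Its boundary would be a sphere of dimension $\dim R$ made of cells, and so would embed in $R$, which is impossible. A pair as in (b) which lies in some matching pair is an interior cell of codimension one, so it lies in exactly two of them.

We prove the converse by induction on the dimension, so that only the face $R=P$ needs to be treated. Its maximal cells are matching pairs by Lemma~\ref{lem:basic}(1). Let $F$ be maximal among the faces with top $t$. The cell $F\times t$ lies in a cell of dimension $d$, which is necessarily of the form $F\times G$ with $\bt G=t$. This, the symmetric statement, and (a) provide an integer $\ind(t)$ such that the maximal faces with top $t$ have dimension $\ind(t)$ and the maximal faces with bottom $t$ have dimension $d-\ind(t)$. By (a) again, $\ind$ is weakly increasing. It is therefore constant on $[\tp F,\bt G]$ for every matching pair $(F,G)$.

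If some matching pair is not a cell, we obtain a critical interval on which $\ind$ is constant. Let $(F,G)$ be given by Lemma~\ref{lem:critical}(3). This pair has dimension $d-1$, it lies in an odd number of matching pairs, and it is facial by Proposition~\ref{prop:facial}. So $F\vee G\neq P$ by (b). By (a), the face $F\vee G$ is then a facet, in which $(F,G)$ is matching. The induction hypothesis makes it a cell, a contradiction.
\end{proof}

\subsection{Independence of the realization}

Following \cite{MTTV21}, a \emph{well-oriented} realization of an associahedron is a positively oriented one whose vertex poset is the Tamari lattice. We write $\mathsf{Poly}$ for the category of polytopes introduced there.

\begin{corollary}\label{cor:invariance}
Let $P$ and $P'$ be positively oriented polytopes, with an isomorphism of face lattices which preserves the direction of the edges. If $P$ is magical, or magical in top degree, then so is $P'$, and there is an isomorphism $P\cong P'$ in $\mathsf{Poly}$ which commutes with the diagonals. In particular, every family of well-oriented realizations of the associahedra carries an operad structure in $\mathsf{Poly}$ for which the diagonals form a morphism of operads.
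\end{corollary}

\begin{proof}
The criteria of Theorems~\ref{thm:general} and~\ref{thm:top} involve only the oriented face lattice. So they hold for $P'$, and the cells of $P$ and $P'$ correspond. By \cite[Proposition~7]{MTTV21}, any combinatorial equivalence under which the cells correspond is realized by an isomorphism in $\mathsf{Poly}$ commuting with the diagonals. The Loday realizations are magical, see Corollary~\ref{cor:cyclo} below, so their operad structure \cite[Theorem~1]{MTTV21} can be transported along these isomorphisms.
\end{proof}

\section{Simple polytopes}\label{sec:simple}

\subsection{Obstructions}

Let $P$ be simple, and let $t$ be a vertex of a facet $X$. Exactly one edge at $t$ is not contained in $X$. We say that $X$ is \emph{entered} at $t$ if this edge points to $t$, and \emph{exited} at $t$ otherwise. The largest face $F_t$ with top $t$ is the intersection of the facets exited at $t$. The largest face $G_t$ with bottom $t$ is the intersection of the facets entered at $t$. The number of facets entered at $t$ is $\ind(t)=\dim F_t=d-\dim G_t$.

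A facet containing a face $Q$ is \emph{switched along $Q$} if it is entered at $\bt Q$ and exited at $\tp Q$. The facets through $\bt Q$ which do not contain $Q$ are exited there, and the facets through $\tp Q$ which do not contain $Q$ are entered there. Hence
\begin{equation}\label{eq:index}
\ind(\tp Q)-\ind(\bt Q)\geq\dim Q-\#\{\text{facets switched along }Q\}\ .
\end{equation}

\begin{definition}[Obstruction]
A face $Q$ of positive dimension is an \emph{obstruction} if it lies in two distinct facets $X$ and $Y$ such that
\begin{enumerate}
\item $\bt Q$ is the only vertex of $Q$ at which $Y$ is entered,
\item $\tp Q$ is the only vertex of $Q$ at which $X$ is exited.
\end{enumerate}
\end{definition}

Both $X$ and $Y$ are then switched along $Q$. An edge is an obstruction if and only if two facets are switched along it. An obstruction of a face of $P$ is an obstruction of $P$. Conversely, given $Q$, $X$ and $Y$, the other facets containing $Q$ intersect in a face $R$ of dimension $\dim Q+2$ such that $Q=R\cap X\cap Y$, and $Q$ is an obstruction of $R$. So we may assume that $Q=X\cap Y$ by passing to a face.

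\begin{lemma}\label{lem:obstruction}
If $[s,u]$ is a critical interval of a simple polytope, then $Q=s\vee u$ is an obstruction.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:critical}(4), we may assume that every missing pair spans $P$. By Proposition~\ref{prop:facial}, the face $Q$ has bottom $s$ and top $u$. For any vertex $t$, a cell of dimension $d$ containing $t\times t$ can only be $F_t\times G_t$. So $[t,t]$ is good, and $s\neq u$.

Let $(F,G)$ be as in Lemma~\ref{lem:critical}(3). Then $F=F_s$ and $G$ is a facet of $G_u$. Write $G=G_u\cap Y$, where $Y$ is a facet exited at $u$. It is the only facet which contains $G$ but not $G_u$.

Let $t\in(s,u]$. Lemma~\ref{lem:odd} shows that $F_t\vee G$ does not contain $G_u$. Hence $F_t\subset Y$, which means that $Y$ is exited at $t$. Taking for $t$ a neighbor of $s$ in $Q$, we get $s\in F_t\subset Y$, and so $Q\subset Y$. The facet $Y$ is entered at $s$, since otherwise it would contain $F_s\vee G=P$. Thus $Y$ satisfies Condition~(1). By symmetry, some facet $X$ satisfies Condition~(2).

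If $\dim Q\geq2$, a third vertex of $Q$ shows that $X\neq Y$. Suppose that $Q$ is an edge. By Lemma~\ref{lem:critical}(1), the face $G_s$ does not contain $G$, so some facet entered at $s$ does not contain $G$. This facet differs from $Y$, it contains $Q$, and it is exited at $u$ since it does not contain $G_u$. We may take it for $X$.
\end{proof}

\begin{theorem}\label{thm:simple}
Let $P$ be a positively oriented simple polytope.
\begin{enumerate}
\item It is magical if and only if it has no obstruction.
\item It is magical in top degree if and only if it has no obstruction of dimension at most $2$, that is, if and only if all its faces of dimension at most $4$ are magical.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) A polytope which is not magical has an obstruction by Lemma~\ref{lem:obstruction}. Conversely, suppose that $P$ is magical and has an obstruction $Q$, with bottom $s$ and top $u$. By Lemma~\ref{lem:faces}, we may assume that $Q=X\cap Y$. Let $F\subset X$ be the edge entering $Y$ at $s$, and let $G\subset Y$ be the edge exiting $X$ at $u$. The pair $(F,G)$ is facial.

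We claim that no face $F'\supset F$ has its top $r$ in $(s,u]$. Such a face would contain an edge leaving $s$, and this edge lies in $X$ because $X$ is entered at $s$. Replacing $F'$ by $F'\cap X$, we may assume that $F'\subset X$. If $r\in Y$, then $Y$ is entered at $r\in Q$, since $F'\not\subset Y$ has top $r$. If $r\notin Y$, then Lemma~\ref{lem:faces} provides a directed path from $r$ to $u$ inside $X$, and this path enters $Y$ at a vertex of $Q$ greater than $s$. Both cases contradict the definition of an obstruction. By symmetry, no face containing $G$ has its bottom in $[s,u)$.

So the comparable pairs of $F\vee G$ containing $(F,G)$ form a product of two Boolean lattices, the first of which consists of the faces between $F$ and $F_s\cap(F\vee G)$. This lattice is nontrivial: the face $F\vee G$ is not contained in $X$, so it contains the edge entering $X$ at $s$, which differs from $F$. The number of these pairs is thus even, which contradicts Theorem~\ref{thm:general}.

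\medskip

(2) The last two conditions are equivalent by Point~(1). Suppose that there is no obstruction of dimension at most $2$. This hypothesis passes to faces, so it is enough to prove that the matching pairs of $P$ are cells. By \eqref{eq:index}, the index is weakly increasing along the edges, in $P$ and in each of its faces. If some matching pair is not a cell, then there is a critical interval on which the index is constant. Lemma~\ref{lem:obstruction} gives an obstruction $Q$ on which the index is constant, with facets $X$ and $Y$, and $\dim Q\geq3$ by hypothesis.

Let $Q'$ be a $2$-face of $Q$ containing $\bt Q$. The facet $Y$ is switched along $Q'$, and by \eqref{eq:index} so is a second facet $X'$. Consider the $4$-face in which $Q'$ is cut out by $X'$ and $Y$. In this face, $\bt Q'$ and $\tp Q'$ have index $2$, and hence so does every vertex of $Q'$. At any other vertex of $Q'$, exactly one of $X'$ and $Y$ is therefore entered, and it must be $X'$. So $Q'$ is an obstruction, a contradiction.

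Conversely, suppose that $P$ is magical in top degree. Let $Q$ be an obstruction of minimal dimension, with bottom $s$ and top $u$. We may assume that $Q=X\cap Y$, so that $F_s$ and $G_u$ have dimension $2$. If $\dim Q=1$, then $d=3$ and the pair $(F_s,G_u)$ violates Theorem~\ref{thm:top}(a). If $\dim Q=2$, then $d=4$, and the two neighbors $t$ and $t'$ of $u$ in $Q$ differ from $s$ by minimality. The faces $G_t$ and $G_{t'}$ have dimension $2$, contain $u$, and are not contained in $Y$. So they contain the edge $H$ exiting $Y$ at $u$. The $3$-dimensional cell $F_s\times H$ then lies in the three maximal cells $F_s\times G_t$, $F_s\times G_{t'}$ and $F_s\times G_u$. This cannot happen in a subdivision of a $4$-polytope.
\end{proof}

\subsection{Sharpness}

Obstructions of every dimension are needed in Theorem~\ref{thm:simple}(1).

\begin{proposition}\label{prop:sharp}
For every $m\geq1$, there is a positively oriented combinatorial cube of dimension $m+2$ which is not magical, although all its proper faces are. It is magical in top degree if and only if $m\geq3$.
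\end{proposition}

\begin{proof}
Consider the combinatorial cube
\[\big\{(p,q,z)\in\RR^2\times\RR^m\mid 0\leq p,q\leq1,\ \ 0\leq z_i\leq1+p+q\big\}\ ,\]
oriented by a small generic perturbation of the linear form $z_1+\cdots+z_m-(m-\frac12)p-\frac12q$. At a vertex, let $S$ be the set of indices $i$ with $z_i\neq0$. This set weakly increases along the edges. Raising $p$ from $0$ to $1$ is an upward move exactly when $|S|=m$, and raising $q$ is an upward move exactly when $S\neq\emptyset$.

So the only facets which can be switched are $X=\{p=0\}$, exited exactly when $|S|=m$, and $Y=\{q=0\}$, entered exactly when $S=\emptyset$. The only face along which both are switched is $X\cap Y$. It is an obstruction of dimension $m$, and it is not an obstruction of any proper face. We conclude by Theorem~\ref{thm:simple}.
\end{proof}

In particular, the bound $4$ in Theorem~\ref{thm:simple}(2) is optimal, and the two forms of the formula differ in every dimension from $5$ on.

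\subsection{Short polytopes}

Following \cite{AP22}, a \emph{chain} in a face $R$ is a sequence $(F_1,\dots,F_n)$ of faces of $R$ such that $\tp F_i\leq\bt F_{i+1}$. Its \emph{excess} is $(\dim R-1)-\sum_i(\dim F_i-1)$. The polytope is \emph{short} if, in every face $R$, all the chains other than $(R)$ have positive excess.

Arkhipov--Poliakova conjecture that a colored operad built from these chains is Koszul and self-dual for every short polytope; see also \cite[Conjecture~2.6]{P22}. They show in \cite[Section~1]{AP22} that this would make the substitution of noncommuting variables
\[f:\ R\longmapsto\sum_{\text{chains in }R}\tau^{\,\mathrm{excess}}\,F_1\cdots F_n\]
an involution up to signs. In particular, $f\circ f$ would be the identity modulo $2$.

\begin{proposition}\label{prop:short}\leavevmode
\begin{enumerate}
\item Every short, simple, positively oriented polytope is magical.
\item There is a short $4$-polytope which is not magical and for which $f\circ f$ is not the identity modulo $2$. Hence the conjecture of Arkhipov--Poliakova is false.
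\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $Q$ be an obstruction, with bottom $s$ and top $u$. In the face where $Q$ has codimension $2$ and is cut out by $X$ and $Y$, the chain $(F_s,Q,G_u)$ has excess $0$.

(2) Let $P$ be the pyramid over $[0,1]^3\times\{0\}$ with apex $a=(\frac12,\frac12,\frac12,1)$, oriented by a small generic perturbation of $\ell=x_1+x_2+x_3$. On the vertices of any face $F$, the form $\ell$ takes exactly $\dim F+1$ values. So every chain in a face $R$ satisfies $\sum_i\dim F_i\leq\dim R$, and its excess is at least $n-1$. Thus $P$ is short.

Let $F=\conv(0,e_1,a)$ and $G=\conv(a,e_2+e_3)$. Then $\tp F=a=\bt G$ and $F\vee G=P$. Exactly two comparable pairs contain $(F,G)$: this pair itself, and the one obtained by adding the vertex $e_1+e_2+e_3$ to $G$. So $P$ is not magical, by Theorem~\ref{thm:general}. At $\tau=1$, the coefficient of the word $FG$ in $f(f(P))$ is the number of faces containing $F\vee G$ plus the number of comparable pairs containing $(F,G)$. It is equal to $3$.
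\end{proof}

We do not know whether the conjecture holds for simple polytopes.

\section{Nestohedra and the diagonal of the cyclohedra}\label{sec:nesto}

\subsection{Nestohedra}

We recall the following description from \cite[Section~7]{Pos09}. Let $\cB$ be a connected building set on $[n]$: it contains $[n]$ and the singletons, and it is closed under unions of intersecting members. The \emph{nestohedron} $P_\cB=\sum_{T\in\cB}\conv\{e_i\mid i\in T\}$ is a simple polytope. Its facets are indexed by the members $T\neq[n]$ of $\cB$, and its faces by the nested sets containing $[n]$.

In a nested set, let $T^+$ be the smallest member strictly containing $T$. The \emph{block} $\bl(T)$ consists of the elements of $T$ which lie in no smaller member. The dimension of the face is $\sum_T(|\bl(T)|-1)$. At a vertex, all the blocks are singletons, and the nested set is the family of descendant sets of a rooted tree on $[n]$. We write $\rho(T)$ for the root of $T$ and $\pi(T)$ for its parent. The edge at this vertex which is not contained in the facet $T$ has direction $e_{\rho(T)}-e_{\pi(T)}$.

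After a small perturbation and a relabeling, we may assume that $v_1<\cdots<v_n$. Then
\begin{equation}\label{eq:exit}
\text{the facet $T$ is exited}\iff\rho(T)>\pi(T)\ .
\end{equation}
At every vertex of a face, we have $\rho(T)\in\bl(T)$ and $\pi(T)\in\bl(T^+)$, for each member $T\neq[n]$ of its nested set. An edge has a single nontrivial block $\{i<j\}$. The node $i$ is the parent of $j$ at its lower end, and the node $j$ is the parent of $i$ at its upper end.

When $\cB$ consists of the connected sets of nodes of a connected graph $\Gamma$, the polytope $P_\cB$ is the \emph{graph associahedron} of $\Gamma$ \cite{CD06}.

\begin{theorem}\label{thm:nesto}
For a nestohedron, the following conditions are equivalent.
\begin{enumerate}
\item It is magical.
\item It is magical in top degree.
\item All its faces of dimension $3$ are magical.
\end{enumerate}
For the graph associahedron of $\Gamma$, they are also equivalent to the following condition.
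\begin{enumerate}
\item[(4)] For all $i<j$, every connected set of nodes of $\Gamma\setminus\{i,j\}$ which is adjacent to both $i$ and $j$ contains either all or none of the nodes $i+1,\dots,j-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:simple}, the first three conditions are equivalent as soon as every obstruction $Q$ is an edge. Let $X\neq Y$ be its two facets, seen as members of its nested set.

The edges of $Q$ at $\bt Q$ correspond to the nodes $j$ whose parent $i$ lies in the same block of $Q$. A block of size $b$ contains $b-1$ such nodes. The facet $Y$ is switched along each of these edges. By \eqref{eq:exit}, either $\rho(Y)$ increases or $\pi(Y)$ decreases along the edge, so that $i=\rho(Y)$ or $j=\pi(Y)$ at $\bt Q$. Hence every nontrivial block of $Q$ is either $\bl(Y)$, or is $\bl(Y^+)$ and has two elements. By symmetry, the same holds with $X$ in place of $Y$.

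A block with at least three elements would give $\bl(X)=\bl(Y)$. Two nontrivial blocks would give $\{X,X^+\}=\{Y,Y^+\}$. Both cases force $X=Y$. So $Q$ has a single nontrivial block, of size two, and it is an edge.

\medskip

Consider now an edge of a graph associahedron, with nontrivial block $\bl(T)=\{i<j\}$. Only $T$ and the connected components of $T\setminus\{i,j\}$ can be switched along it. By \eqref{eq:exit}, the facet $T$ is switched if and only if $T\neq[n]$ and $i<\pi(T)<j$. The parent of a component $S$ is constant along the edge unless $S$ is adjacent to both $i$ and $j$, in which case it changes from $j$ to $i$. So $S$ is switched if and only if it is adjacent to both $i$ and $j$ and $i<\rho(S)<j$. If two facets are switched, one of them is such a component $S$, and the other one provides a node between $i$ and $j$ outside $S$. So Condition~(4) fails.

Conversely, let $S$ be a connected set violating Condition~(4), and let $k\in S$ and $l\notin S$ lie strictly between $i$ and $j$. Add to $S\cup\{i,j\}$ the interior nodes of a shortest path from $l$ to this set. We obtain a connected set $T$ which is adjacent to $l$ and does not contain it. Let $S'$ be the component of $T\setminus\{i,j\}$ containing $S$. The set $T\cup\{l\}$, the set $T$, and the components of $T\setminus\{i,j\}$ can be completed into the nested set of an edge with $\bl(T)=\{i,j\}$ and $\bl(S')=\{k\}$. Both $T$ and $S'$ are switched along this edge, which is therefore an obstruction.
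\end{proof}

\subsection{Associahedra and cyclohedra}

The graph associahedron of the path $1,2,\dots,n$ is the Loday associahedron. That of the cycle $1,2,\dots,n$ is the cyclohedron, and its vertex poset is the lattice of maximal tubings studied in \cite{A+25}.

\begin{corollary}\label{cor:cyclo}\leavevmode
\begin{enumerate}
\item With these labelings, the associahedra and the cyclohedra are magical. In particular, the diagonal of the cyclohedron of dimension $n-1$ satisfies
\[\im\triangle=\bigcup_{\tp F\leq\bt G}F\times G=\bigcup_{\substack{\tp F\leq\bt G\\ \dim F+\dim G=n-1}}F\times G\ .\]
\item Let $\Gamma$ be a connected graph with at least six nodes. If its graph associahedron is magical in top degree for some orientation vector, then $\Gamma$ is a path or a cycle.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) In the path and in the cycle, a connected set which avoids $i$ and $j$ and is adjacent to both is a whole arc between them. So Condition~(4) of Theorem~\ref{thm:nesto} holds.

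(2) Label the nodes so that the coordinates of $\vec v$ increase. Let $a<b<c$ be three neighbors of a connected set $S$, all outside $S$. Condition~(4) shows that $S\cup\{b\}$ contains all the nodes between $a$ and $c$, and that $S$ contains none of them. So any three neighbors of a connected set are consecutive integers.

Suppose that a node $x$ has degree at least $3$. Its neighbors are then exactly $a,a+1,a+2$, for some $a$. Let $W=\{x,a,a+1,a+2\}$. The set $\{x,a+1\}$ shows that $a+1$ has no neighbor outside $W$. Up to reversing the labels, the node $a$ thus has a neighbor outside $W$. The set $\{x,a\}$ shows that this neighbor is unique and equal to $a+3$.

Since $\Gamma$ has at least six nodes, some node $y\notin W\cup\{a+3\}$ is adjacent to $a+2$ or to $a+3$. In the first case, the set $\{x,a,a+2\}$ has neighbors $a+1,a+3,y$. In the second case, the set $\{x,a,a+3\}$ has neighbors $a+1,a+2,y$. Neither triple consists of consecutive integers. So every node has degree at most $2$.
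\end{proof}

\end{document}
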